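\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\be}{\bm{e}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bF}{\bm{f}}
\newcommand{\bR}{\bm{R}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\bph}{\bm{\varphi}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mv}{\mu_{\rm v}}
\newcommand{\mr}{\mu_{\rm r}}
\newcommand{\mb}{\mu_{\rm b}}
\newcommand{\SB}{{\rm SB}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
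\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\begin{document}
\title{The slender limit of a twisting, spinning filament in 3D Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a closed, inextensible Kirchhoff rod of radius $\eps$, driven by an axial torque and coupled to a 3D Stokes fluid by the exact no-slip condition. For smooth embedded initial data and small $\eps$, we prove that this free boundary problem is well posed on any time interval on which the limiting curve stays smooth and embedded, and we identify the limit as $\eps\to0$. The limit differs from the classical resistive force theory for twisted rods. The cross sections spin at a rate of order $\eps^{-2}$, and the spin adds a binormal flow term at leading order. We also determine the order-one constant in the rotation--translation coupling, and we show that the resulting nonlocal slender body theory describes the evolution with an error which is almost linear in $\eps$.
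\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Thin filaments in viscous fluids are often driven by a torque. A bacterial flagellum is turned by a motor, and DNA is spun about its axis during transcription. Such a filament twists as well as bends. A thin cylinder offers very little resistance to axial rotation, so a torque which is large enough to deform the filament also makes it spin very fast.

The standard description \cite{GPW,WPG} treats the filament as a Kirchhoff rod of radius $\eps$ and replaces the fluid by two local drag laws,
\begin{equation}\label{eq:classical}
\frac{\p\X}{\p t}=\frac{|\log\eps|}{4\pi}({\bf I}+\X_s\otimes\X_s)\bF\,,\qquad \omega=\frac{m_{\rm h}}{4\pi\eps^2}\,.
\end{equation}
Here $\X$ is the centerline, $\omega$ is the rate of spin, and $\bF$ and $m_{\rm h}$ are the force and axial torque per unit length exerted on the fluid. The PDE theory of such models is developed by Albritton and Ohm \cite{AO}. The basic question is whether \eqref{eq:classical}, or the nonlocal slender body theory \cite{KR,Johnson} which refines it, follows from the Stokes equations as $\eps\to0$.

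For filaments which do not rotate there has been substantial progress. Mori, Ohm, and Spirn \cite{MOS} justified static slender body theory by comparison with a boundary value problem, which defines the slender body Neumann-to-Dirichlet (NtD) map. Ohm \cite{Ohm24} extracted the principal part of this map and solved a simplified extensible evolution. In \cite{Ohm25} she proved local well-posedness for the inextensible evolution, on a time interval depending on $\eps$. In \cite{Ohm26} she proved convergence to resistive force theory for a model in which the NtD map is replaced by its straight-cylinder symbol. The dynamic limit for rigid filaments is due to H\"ofer, Prange, and Sueur \cite{HPS}. In the NtD formulation the fluid velocity is constant on each cross section. The fluid therefore does not see the rotation of the sections, and there is no twist.

Rotation is problematic even at the formal level. Maxian, Sprinkle, Peskin, and Donev \cite{MSPD} found numerically that a coupling between rotation and translation, absent from \eqref{eq:classical}, shifts the whirling threshold of \cite{WPG}. Maxian and Donev \cite{MD} showed that the existing slender body theories leave an order-one constant in this coupling undetermined. They posed the problem of finding a consistent theory which is faithful to the tubular geometry.

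Here we address these questions for closed rods of circular cross section, with the true no-slip condition. Theorem \ref{thm:main} gives well-posedness on a time interval that does not shrink with $\eps$, and identifies the limit. It shows that \eqref{eq:classical} is incorrect at leading order when the mean applied torque is nonzero. Theorem \ref{thm:static} gives the slender body theory with rotation, including the missing constant. Theorem \ref{thm:nonlocal} shows that this theory governs the dynamics up to an algebraically small error. We do not treat rods with ends, or the motion after self-contact.

We use neither surface layer potentials nor explicit symbols. We work with the resistance operator rather than its inverse, in spaces adapted to the viscous dissipation. In these spaces the operator depends smoothly on the curve, uniformly in $\eps$. The main obstacle is the spin, which has size about $\eps^{-1}$ in the dissipation norm and so might be expected to destabilize the linearized problem. We overcome this by observing that the flow around a uniformly spinning tube is almost irrotational, while the dissipation equals the enstrophy plus an explicit local term.

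\subsection{Geometry}
Let $\T=\R/\mathbb Z$. By a \emph{curve} we mean a map $\X\in H^3(\T;\R^3)$ with $|\X_s|=1$ and
\[
c_\Gamma:=\inf_{s\ne s'}\frac{|\X(s)-\X(s')|}{|s-s'|}>0\,.
\]
We write
\[
\be=\X_s\,,\qquad \bb=\X_s\times\X_{ss}\,,\qquad \ell=|\log\eps|\,.
\]
For a function $h$ on $\T$, $\ol h$ is its mean and $\p^{-1}h$ is the mean-zero antiderivative of $h-\ol h$. Integrals without a domain are over $\T$. We abbreviate $L^2(0,T;H^k(\T))$ to $L^2H^k$, and similarly for other spaces. The constants implied by $\lesssim$ and $\approx$ never depend on $\eps$.

The filament and the fluid occupy
\[
\Sigma_\eps=\{\X(s)+\brho\,:\,\brho\cdot\be(s)=0,\ |\brho|<\eps\}\,,\qquad \Omega_\eps=\R^3\setminus\ol{\Sigma_\eps}\,.
\]
We call the tube \emph{embedded} if $(s,\brho)\mapsto\X(s)+\brho$ is a $C^1$ diffeomorphism for $|\brho|\le\eps$. In these coordinates we set $r=|\brho|$ and $\bn=\brho/r$, and $\theta$ denotes the angle in the cross section. We have
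\begin{equation}\label{eq:jac}
d\bm x=J\,ds\,d\brho\,,\qquad \nabla s=\be/J\,,\qquad J=1-\brho\cdot\be_s\,.
\end{equation}

A rigid motion of each cross section is described by a pair $U=(\bv,\bom)$ of vector fields on $\T$, with velocity field $\bg_U=\bv(s)+\bom(s)\times\brho$. The pair is \emph{unshearable} if the sections remain normal to the centerline, that is,
\[
\bom=\omega\be+\be\times\bv_s
\]
for a scalar $\omega$, the \emph{spin}. A second pair is always written $W=(\bw,\bph)$, with spin $\varphi$. Let $D^{1,2}=\{\bu\in L^6(\Omega_\eps):\nabla\bu\in L^2\}$, and let $D^{1,2}_0$ be the subspace with zero trace. Let $\bu_U\in D^{1,2}$ be the Stokes flow with boundary value $\bg_U$. The dissipation form is
\[
D(U,W)=\int_{\Omega_\eps}2\,\mc E(\bu_U):\mc E(\bu_W)\,d\bm x\,,\qquad \mc E(\bu)=\tfrac12(\nabla\bu+\nabla\bu^{\rm T})\,.
\]

\subsection{Evolution problem and theorem statement}
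We normalize the viscosity and the bending modulus to 1. Let $\gamma>0$ be the twist modulus, $\eta$ the twist density of the material frame, and $\bm N$ the internal force. A motor applies a given axial torque $m\be$ per unit length. With $\bm\sigma=2\mc E(\bu)-p{\bf I}$, the free boundary problem is
\begin{gather}
-\Delta\bu+\nabla p=0\,,\quad\dv\bu=0\ \text{ in }\Omega_\eps(t)\,,\qquad \bu=\X_t+(\omega\be+\be\times\X_{st})\times\brho\ \text{ on }\p\Sigma_\eps(t)\,,\notag\\
\bm N_s+\int_0^{2\pi}\bm\sigma\bn\,\eps J\,d\theta=0\,,\qquad
(\bb+\gamma\eta\be)_s+\be\times\bm N+m\be+\int_0^{2\pi}\brho\times\bm\sigma\bn\,\eps J\,d\theta=0\,,\notag\\
\eta_t=\omega_s+\bb\cdot\X_{st}\,,\qquad|\X_s|=1\,,\label{eq:kin}
\end{gather}
with $\bu\to0$ at infinity. The second line is Kirchhoff's balance of force and torque. Testing it with an inextensible, unshearable motion eliminates $\bm N$.

From now on $t$ denotes physical time multiplied by $\ell/4\pi$, and $\X_t$ and $\omega$ are measured in this unit. This leaves \eqref{eq:kin} unchanged. The torque $m(s,t)$ is smooth and independent of $\eps$.

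\begin{definition}\label{def:sol}
A \emph{solution} on $[0,T]$ is a triple $(\X,\eta,\omega)$ with
\[
\X\in CH^3\cap L^2H^{7/2}\,,\quad\X_t\in L^2H^{5/2}\,,\quad\eta\in CH^1\cap L^2H^{3/2}\,,\quad\omega\in L^2H^{3/2}\,,
\]
whose tube is embedded at each time, which satisfies \eqref{eq:kin}, and which for almost every $t$ satisfies
\begin{equation}\label{eq:weak}
\frac{\ell}{4\pi}D(U,W)+\int\Big(\X_{ss}\cdot\bw_{ss}+\gamma\eta\,(\varphi_s+\bb\cdot\bw_s)\Big)ds=\int m\varphi\,ds\,.
\end{equation}
Here $U$ is the unshearable pair with velocity $\X_t$ and spin $\omega$, and $W$ is any unshearable pair with $\bw\in H^2$, $\varphi\in H^1$, and $\bw_s\cdot\be=0$.
\end{definition}

The limit system is
\begin{equation}\label{eq:limit}
\X_t=({\bf I}+\be\otimes\be)\bF+\frac{\ol m}{2}\,\X_s\times\X_{ss}\,,
\end{equation}
where the elastic force, the tension $\tau$, and the twist obey
\begin{equation}\label{eq:rod}
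\bF=-\X_{ssss}+(\tau\be)_s+\gamma(\eta\bb)_s\,,\qquad|\X_s|=1\,,\qquad\gamma\eta_s=\ol m-m\,,\qquad\ol\eta_t=\int\bb\cdot\X_{st}\,ds\,.
\end{equation}
Fix a smooth curve $\X^{\rm in}$ and a smooth twist $\eta^{\rm in}$. In Appendix \ref{app:limit} we show that \eqref{eq:limit}--\eqref{eq:rod} has a unique smooth local solution $(\X^0,\eta^0,\tau^0)$ with $\X^0(0)=\X^{\rm in}$ and $\ol{\eta^0}(0)=\ol{\eta^{\rm in}}$. \emph{Throughout, $T$ is any time such that $\X^0$ is smooth and embedded on $[0,T]$.} The rest of the initial twist relaxes in a short layer, described by the mean-zero function $\eta^{\rm L}$ solving
\begin{equation}\label{eq:layer}
\ell\eps^2\,\eta^{\rm L}_t=\gamma\eta^{\rm L}_{ss}\,,\qquad\eta^{\rm L}(0)=\eta^{\rm in}-\eta^0(0)\,.
\end{equation}

\begin{theorem}[Well-posedness and slender limit]\label{thm:main}
For each integer $k\ge1$ there exist $\eps_0,\delta_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let the initial data $(\X(0),\eta(0))$ satisfy $|\X_s(0)|=1$ and
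\[
\delta:=\norm{\X(0)-\X^{\rm in}}_{H^{k+2}}+\norm{\eta(0)-\eta^{\rm in}}_{H^k}\le\delta_0\,.
\]
Then the free boundary problem has a unique solution on $[0,T]$, and
\begin{gather}
\norm{\X-\X^0}_{L^\infty H^{k+2}}+\norm{\X_t-\X^0_t}_{L^2H^k}+\norm{\eta-\eta^0-\eta^{\rm L}}_{L^\infty H^k}\le C\Big(\frac1{|\log\eps|}+\delta\Big)\,,\label{eq:conv}\\
\norm{\ell\eps^2\omega-\ol m}_{L^2H^k}\le C\eps\,\ell^{1/2}\,.\label{eq:spinrate}
\end{gather}
In the norms of \eqref{eq:conv}, the solution is a Lipschitz function of the initial data, uniformly in $\eps$.
\end{theorem}

The last term of \eqref{eq:limit} is the velocity of the binormal flow, familiar from vortex filaments, and it is missing from \eqref{eq:classical}. It arises because a tube spinning at the physical rate $\ol m/(4\pi\eps^2)$ carries circulation $\ol m/2$. To see its size, note that $\gamma(\eta\bb)_s=\gamma\eta\bb_s+(\ol m-m)\bb$. Wherever $m=0$, the coefficient of $\bb$ is thus $\ol m$ in the classical model and $\frac32\ol m$ in the true limit.

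\subsection{Slender body theory with rotation}
Let $\mc S(\bR)=|\bR|^{-1}{\bf I}+|\bR|^{-3}\bR\otimes\bR$. Given a force density $\bF$ and an axial torque density $m$ along a smooth curve, define $\bv^\SB=\bv^\SB[\bF,m]$ by
\begin{equation}\label{eq:vSB}
\begin{aligned}
8\pi\bv^\SB(s)&=\big[2\ell({\bf I}+\be\otimes\be)+{\bf I}-3\be\otimes\be\big]\bF+\int_{-1/2}^{1/2}\Big(\mc S(\bR_0)\bF(s+\sigma)-\frac{({\bf I}+\be\otimes\be)\bF}{|\sigma|}\Big)d\sigma\\
&\quad+\Big(\ell-\frac12\Big)m\bb+\int_{-1/2}^{1/2}\Big(\frac{(m\be)(s+\sigma)\times\bR_0}{|\bR_0|^3}-\frac{m\bb}{2|\sigma|}\Big)d\sigma\,.
\end{aligned}
\end{equation}
Here $\bR_0=\X(s)-\X(s+\sigma)$, and functions without an argument are evaluated at $s$. The first line is the Keller--Rubinow formula. The second is a regularized Biot--Savart integral.

\begin{theorem}[Slender body theory with rotation]\label{thm:static}
Let $\X$ be a smooth curve, let $\bF$ and $m$ be smooth, and let $\eps$ be small. In the closure of the smooth unshearable pairs in $H^{1/2}\times H^{1/2}$ there is a unique $U$ such that $D(U,W)=\int(\bF\cdot\bw+m\varphi)\,ds$ for all $W$ in this space. It satisfies
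\[
\norm{\bv-\bv^\SB[\bF,m]}_{L^2}\le C\eps\,\ell^2\,,\qquad\Big\|\omega-\frac m{4\pi\eps^2}\Big\|_{L^2}\le C\ell^{3/2}\,.
\]
\end{theorem}

In the normalization of \cite{MD}, the coefficient of $m\bb/2$ is $2\ell-k_0$ with $k_0$ unknown. Theorem \ref{thm:static} gives $k_0=1$. This agrees with the classical result for a torus (see Corollary \ref{cor:ring}). It does not agree with the values near $3$ favored by the computations in \cite{MD} for an open helix, and we have not identified the reason. We note only that the constant is sensitive to conventions: if $\bv$ is replaced by the area-weighted mean of the surface velocity around a section, then $k_0$ becomes $3$.

The Keller--Rubinow operator changes sign at wavenumbers of order $1/\eps$, so simulations regularize it in one way or another. We state the dynamic result in a form which does not depend on this choice. A \emph{trajectory} is a family of curves $\X(t)$, $0\le t\le T$, together with $\eta$ and $\tau$, which satisfies \eqref{eq:rod} with $\X(0)=\X^{\rm in}$ and $\ol\eta(0)=\ol{\eta^{\rm in}}$. Its \emph{defect} and its \emph{$N$-size} are
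\[
\bm r=\X_t-\frac{4\pi}\ell\,\bv^\SB[\bF,\ol m]\qquad\text{and}\qquad\norm{\X}_{L^\infty H^N}+\norm{\X_t}_{L^2H^N}+\norm{\tau}_{L^2H^N}\,.
\]

\begin{theorem}[Nonlocal slender body dynamics]\label{thm:nonlocal}
Let $\X^\eps$ be the centerline given by Theorem \ref{thm:main} with $\delta=0$.
\begin{enumerate}
\item[(a)] For every $N$ and $a<1$, and all small $\eps$, $\X^\eps$ is the centerline of a trajectory whose $N$-size is bounded independently of $\eps$ and whose defect satisfies $\norm{\bm r}_{L^2L^2}\le C\eps\ell$ and $\norm{\bm r}_{L^2H^3}\le C\eps^a$.
\item[(b)] There is an integer $N$ such that for each $S>0$ there exist $c,C>0$ for which the following holds. If $\eps\le c$, then every trajectory with $N$-size at most $S$ and $\norm{\bm r}_{L^2H^3}\le c$ satisfies
\[
\norm{\X-\X^\eps}_{L^\infty H^3}\le C\big(\eps\ell+\norm{\bm r}_{L^2H^3}\big)\,.
\]
\end{enumerate}
\end{theorem}

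\begin{corollary}[Toroidal swimmer]\label{cor:ring}
Let $\X^{\rm in}$ be a circle, and let $\eta^{\rm in}$ and $m$ be constant. On any fixed interval $[0,T]$, $\X^\eps$ stays within $O(\eps\ell)$ in $H^3$ of a circle translating along its axis with physical speed $\frac m4\big(\log\frac4{\pi\eps}-\frac12\big)$. In particular, the rate $1/|\log\eps|$ in \eqref{eq:conv} is sharp.
\end{corollary}

This is the swimmer described by Purcell \cite{Purcell}. For a torus of prescribed shape its speed is known from asymptotic calculations \cite{JW,KTS,LK}. According to \eqref{eq:classical}, it would not move at all.

\subsection{The resistance operator}
The proofs rest on four lemmas. The first is an exact identity, a version of the Bobyleff--Forsyth formula \cite{Serrin} for tubes with rigid sections.

\begin{lemma}[Dissipation identity]\label{lem:diss}
For unshearable $U,W\in H^1\times H^1$,
\[
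D(U,W)=\int_{\Omega_\eps}\nabla\bu_U:\nabla\bu_W\,d\bm x+2\pi\eps^2\!\int\bom\cdot\bph\,ds=\int_{\Omega_\eps}\curl\bu_U\cdot\curl\bu_W\,d\bm x+4\pi\eps^2\!\int\bom\cdot\bph\,ds\,.
\]
\end{lemma}

We prove Lemma \ref{lem:diss} in section \ref{subsec:diss}. For arbitrary pairs we define the \emph{resistance operator} $\mc R=\mc R(\be)$, using the $L^2(\T)$ pairing, by
\begin{equation}\label{eq:R}
\jb{\mc RU,W}=\frac\ell{4\pi}\Big(\int_{\Omega_\eps}\nabla\bu_U:\nabla\bu_W\,d\bm x+2\pi\eps^2\!\int\bom\cdot\bph\,ds\Big)\,.
\end{equation}
By translation invariance, it depends on the curve only through $\be$.

Let $\jb j=1+|j|$. For a weight $\mu$ on $\mathbb Z$, let $H^k[\mu]$ be the space with squared norm $\sum_j\jb j^{2k}\mu(j)|\wh h(j)|^2$. The weights for translation, rotation, and bending are
\[
\mv(j)=\frac{\ell}{\log\big(1+1/(\eps\jb j)\big)}\,,\qquad\mr(j)=\ell\eps^2(1+\eps\jb j)\,,\qquad\mb(j)=\frac{\mv(j)}{\jb j^2}+\mr(j)\,.
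\]
They satisfy $\mv(0)\approx\mb(0)\approx1$ and
\begin{equation}\label{eq:weights}
1\lesssim\mv\lesssim\jb j\,,\qquad\ell\eps^2\le\mr\le2\ell\eps^2\jb j\,,\qquad\jb j^{-2}\lesssim\mb\lesssim\jb j\,.
\end{equation}
For fixed $\eps$, each weight is comparable to $\jb j$. We set
\[
\mc U^k=H^k[\mv]\times H^k[\mr]\,,\qquad\mc U^k_*=H^k[1/\mv]\times H^k[1/\mr]\,.
\]

\begin{lemma}[Products]\label{lem:prod}
Let $k\ge1$ and $0\le i\le k$. Uniformly in $\eps$, elements of $H^{k+1}$ are multipliers of $H^i[\mu^{\pm1}]$ for $\mu=\mv,\mr,\mb$, and elements of $H^k$ are multipliers of $H^{i-1}[\mr]$. For $Y=H^{k+2}[1/\mb]$ we have $\norm{gh}_Y\lesssim\norm g_{H^1}\norm h_Y+\norm g_Y\norm h_{H^1}$.
\end{lemma}

We prove Lemma \ref{lem:prod} in Appendix \ref{app:prod}. We call a map \emph{uniformly smooth} if it is defined on a ball whose radius is independent of $\eps$, and it and each of its derivatives are bounded there independently of $\eps$. The Banach spaces involved may depend on $\eps$. After shrinking the ball if necessary, this property is preserved by products, compositions, Neumann series, and uniform contractions.

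\begin{lemma}[Dependence on the curve]\label{lem:res}
Let $k\ge1$, let $\X^0$ be a smooth curve with tangent $\be^0$, and let $\eps$ be small. All closed unit-speed curves whose tangent $\be$ lies in a fixed ball about $\be^0$ in $H^{k+1}$ have embedded tubes. Moreover:
\begin{enumerate}
\item[(i)] $\jb{\mc R(\be^0)U,U}\approx\norm U_{\mc U^0}^2$.
\item[(ii)] For $0\le i\le k$, $\be\mapsto\mc R(\be)$ extends to a uniformly smooth map from the ball to the bounded operators $\mc U^i\to\mc U^i_*$.
\item[(iii)] There is a uniformly smooth map $\be\mapsto\bm j(\be)\in\mc U^k_*$ such that, for unshearable $W$,
\begin{equation}\label{eq:spin}
\jb{\mc R(\be)(0,\be),W}=\ell\eps^2\Big(\int\varphi\,ds+\jb{\bm j(\be),W}\Big)\,.
\end{equation}
\end{enumerate}
The constants, the ball, and the threshold for $\eps$ depend only on $k$, $c_\Gamma$, and finitely many derivatives of $\X^0$.
\end{lemma}

Part (iii) is what controls the fast spin: its effect on all other modes is of order one. We prove Lemma \ref{lem:res} in sections \ref{subsec:trace}--\ref{subsec:spin}. Following the strategy of \cite{MOS}, we combine this stability information with a consistency estimate.

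\begin{lemma}[Slender body residual]\label{lem:cons}
For each $k\ge0$ there is $N$ such that the following holds. Let $U^\SB[\bF,m]$ be the unshearable pair with velocity $\bv^\SB[\bF,m]$ and spin $m/(4\pi\eps^2)$. For small $\eps$ there is $\bm q\in\mc U^k_*$ such that, for all unshearable $W$,
\[
D(U^\SB,W)=\int(\bF\cdot\bw+m\varphi)\,ds+\jb{\bm q,W}\,,\qquad\norm{\bm q}_{\mc U^k_*}\le C\eps\ell\big(\norm{\bF}_{H^N}+\norm m_{H^N}\big)\,.
\]
The constant $C$ and the threshold for $\eps$ depend only on $k$, $c_\Gamma$, and $\norm\X_{H^N}$.
\end{lemma}

We prove Lemma \ref{lem:cons} in section \ref{sec:SBT}.

\section{Proofs of Theorems \ref{thm:static}, \ref{thm:main}, and \ref{thm:nonlocal}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:static}: the static problem}
By Lemmas \ref{lem:diss} and \ref{lem:res}(i), $D(W,W)\approx\ell^{-1}\norm W^2_{\mc U^0}$ for unshearable $W$. The Lax--Milgram lemma gives $U$. Lemma \ref{lem:cons}, with $W=U-U^\SB$, gives $\ell^{-1}\norm W^2_{\mc U^0}\lesssim\eps\ell\norm W_{\mc U^0}$. Hence $\norm W_{\mc U^0}\lesssim\eps\ell^2$, and both estimates follow from \eqref{eq:weights}. \hfill\qedsymbol

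\subsection{Reformulation of the evolution}\label{subsec:reform}
Fix $k\ge1$. Constants may now depend on $k$, $\gamma$, $T$, $m$, $\eta^{\rm in}$, and the limit solution. We describe the rod by its tangent $\be$, its mean position $\ol\X$, and a twist angle $\psi$:
\begin{equation}\label{eq:vars}
\X=\ol\X+\p^{-1}\be\,,\quad\eta=\ol\eta+\psi_s\,,\quad\omega=\frac{\ol m}{\ell\eps^2}+\psi_t-\p^{-1}(\bb\cdot\be_t)\,,\quad\ol\eta_t=\int\bb\cdot\be_t\,ds\,.
\end{equation}
These relations imply the first equation of \eqref{eq:kin}. Conversely, every solution has this form for a unique $\psi$ with $\ol\psi(0)=0$, since the third relation determines $\ol\psi_t$.

The admissible variations of $\be$ form the space $\mc N(\be)=\{\bnu:\bnu\cdot\be=0,\ \ol\bnu=0\}$. The $L^2$-orthogonal projection onto it is
\begin{equation}\label{eq:Pi}
\Pi(\be)\bm h=P^\perp(\bm h-\bm c)\,,\qquad P^\perp={\bf I}-\be\otimes\be\,,\qquad\bm c=\Big(\int P^\perp ds\Big)^{-1}\int P^\perp\bm h\,ds\,.
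\end{equation}
The matrix $\int P^\perp ds$ is invertible because a closed curve is not straight. Define $\mc L(\be)(\bnu',\psi',\bm z')=W$ by
\[
\bw=\bm z'+\p^{-1}\bnu'\,,\qquad\varphi=\psi'-\p^{-1}(\bb\cdot\bnu')\,,\qquad\bph=\varphi\be+\be\times\bnu'\,.
\]
As $(\bnu',\psi',\bm z')$ ranges over $(\mc N(\be)\cap H^1)\times H^1\times\R^3$, $W$ ranges over the test pairs of Definition \ref{def:sol}, and $\varphi_s+\bb\cdot\bw_s=\psi'_s+\int\bb\cdot\bnu'\,ds$. The velocity of the rod is
\[
U=\frac{\ol m}{\ell\eps^2}\,(0,\be)+\mc L(\be)(\be_t,\psi_t,\ol\X_t)\,.
\]
Let $\psi^0=-\gamma^{-1}\p^{-2}m$, so that $\eta^0=\ol{\eta^0}+\psi^0_s$. By Lemma \ref{lem:diss} and \eqref{eq:spin}, the left side of \eqref{eq:weak} minus the right side is the pairing of $(\bnu',\psi',\bm z')$ with
\begin{equation}\label{eq:E}
\mf E=\mc L^{\rm T}\Big(\mc R\mc L(\be_t,\psi_t,\ol\X_t)+\ol m\,\bm j\Big)+\Big(-\be_{ss}+(\gamma\ol\eta-\p^{-1}m)\bb\,,\ -\gamma(\psi-\psi^0)_{ss}\,,\ 0\Big)\,.
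\end{equation}
Thus \eqref{eq:weak} says that $\Pi(\be)\mf E_1$, $\mf E_2$, and $\mf E_3$ vanish. The factor $\eps^{-2}$ has cancelled.

Set $\mc V^i=H^i[\mb]\times H^i[\mr]\times\R^3$ and $\mc V^i_*=H^i[1/\mb]\times H^i[1/\mr]\times\R^3$. For $0\le i\le k$, the operators
\begin{equation}\label{eq:Lbounds}
\mc L(\be):\mc V^i\to\mc U^i\,,\qquad\mc L(\be)^{\rm T}:\mc U^i_*\to\mc V^i_*\,,\qquad\Pi(\be):H^i[\mb^{\pm1}]\to H^i[\mb^{\pm1}]
\end{equation}
are uniformly smooth functions of $\be\in H^{k+1}$ near $\be^0$. For $\mc L$ and $\Pi$ this follows from Lemma \ref{lem:prod} and the definition of $\mb$. The transpose is
\[
\mc L^{\rm T}(\bm F,\bm M)=\big(-\p^{-1}\bm F+\bm M\times\be+h\bb\,,\ \bm M\cdot\be\,,\ \ol{\bm F}\big)\,,\qquad h=\p^{-1}(\bm M\cdot\be)\,.
\]
The only term not covered by Lemma \ref{lem:prod} is $h\bb$. By \eqref{eq:weights},
\[
\norm{h\bb}_{H^i[1/\mb]}\lesssim(\ell\eps^2)^{-1/2}\norm h_{H^i}\norm\bb_{H^k}\lesssim\norm{\bm M\cdot\be}_{H^i[1/\mr]}\norm\bb_{H^k}\,.
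\]

We next choose coordinates about the limit solution. Let $P=\Pi(\be^0(t))$, $Q=I-P$, and $P_0^\perp={\bf I}-\be^0\otimes\be^0$. For small $\bnu\in\mc N(\be^0)$, set
\[
\mf T(\bnu)=\bnu+P_0^\perp\bm c+\big(1-|\bnu+P_0^\perp\bm c|^2\big)^{1/2}\be^0\,,
\]
where the constant vector $\bm c=O(\norm\bnu_{L^\infty}^2)$ is chosen so that $\mf T(\bnu)$ has mean zero. This condition is the fixed point equation
\begin{equation}\label{eq:c}
\bm c=\Big(\int P_0^\perp ds\Big)^{-1}\int\Big(1-\big(1-|\bnu+P_0^\perp\bm c|^2\big)^{1/2}\Big)\be^0\,ds\,.
\end{equation}
The map $\mf T$ is a chart for the mean-zero unit vector fields near $\be^0$. Its inverse is $\be\mapsto P(\be-\be^0)$, and $D\mf T(0)=I$.

Our unknowns are $\xi=(\bnu,\vartheta,\bm z)$, with $\ol\vartheta(0)=0$, and a parameter $\zeta\in\R$. With $\psi^{\rm L}=\p^{-1}\eta^{\rm L}$, they define a rod through \eqref{eq:vars} and
\begin{equation}\label{eq:coords}
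\be=\mf T(P\bnu)\,,\qquad\psi=\psi^0+\psi^{\rm L}+\vartheta\,,\qquad\ol\X=\ol{\X^0}+\bm z\,,\qquad\ol\eta(0)=\ol{\eta^{\rm in}}+\zeta\,.
\end{equation}
To work in a fixed space, we allow $\bnu$ to be any vector field and add an auxiliary equation for $Q\bnu$. Writing $\mb(D)$ for the Fourier multiplier with symbol $\mb$, we define
\[
\mf F(\xi,\zeta)=\Big(P\,\Pi(\be)\mf E_1+Q\big[\mb(D)Q(Q\bnu)_t-(Q\bnu)_{ss}\big]\,,\ \mf E_2\,,\ \mf E_3\Big)\,.
\]
For $\be$ near $\be^0$, $P$ is injective on $\mc N(\be)$. Hence every small zero of $\mf F$ yields a solution of \eqref{eq:weak}. Conversely, every solution which stays in the chart yields a zero of $\mf F$ with $Q\bnu=0$.

For $0<T'\le T$, let $\mc Y(T')=L^2(0,T';\mc V^k_*)$ and $|\xi|_k=\norm\bnu_{H^{k+1}}+\norm{\vartheta_s}_{H^k}+|\bm z|$. Let $\mc X(T')$ be the space of $\xi$ which are continuous in time with respect to $|\cdot|_k$ and have finite norm
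\[
\norm\xi_{\mc X(T')}=\sup_{t\le T'}|\xi(t)|_k+\norm{\xi_t}_{L^2(0,T';\mc V^k)}+\norm{(\bnu_{ss},\vartheta_{ss},0)}_{\mc Y(T')}\,.
\]
For fixed $\eps$ and $k=1$, this is exactly the regularity in Definition \ref{def:sol}.

\subsection{Uniform stability}
\begin{proposition}[Stability]\label{prop:stab}
There are $c_0>0$ and $C_0\ge1$, independent of small $\eps$ and of $T'\in(0,T]$, such that the following holds. If $\norm\xi_{\mc X}$, $\norm{\xi'}_{\mc X}$, $|\zeta|$, $|\zeta'|\le c_0$, then
\begin{equation}\label{eq:stab}
\norm{\xi-\xi'}_{\mc X}\le C_0\Big(\norm{\mf F(\xi,\zeta)-\mf F(\xi',\zeta')}_{\mc Y}+|\xi(0)-\xi'(0)|_k+|\zeta-\zeta'|\Big)\,.
\end{equation}
If $\norm{\mf F(0,0)}_{\mc Y}+|\xi_0|_k+|\zeta|\le c_0/(2C_0)$, then there is $\xi$ with $\mf F(\xi,\zeta)=0$, $\xi(0)=\xi_0$, and $\norm\xi_{\mc X}\le c_0/2$.
\end{proposition}

\begin{proof}
We show that $(\xi,\zeta)\mapsto(\mf F(\xi,\zeta),\xi(0),\zeta)$ is uniformly smooth and that its derivative at $0$ has a uniformly bounded inverse. Both claims then follow from the inverse function theorem. All bounds below are uniform in $T'$.

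\emph{Step 1: smoothness.} By \eqref{eq:layer}, for each $i$ we have $\norm{\eta^{\rm L}(t)}_{H^i}\lesssim e^{-\gamma t/(\ell\eps^2)}$. Hence
\begin{equation}\label{eq:layerbd}
\norm{\eta^{\rm L}}_{L^2H^i}\lesssim\eps\ell^{1/2}\,,\qquad\int_0^T\lambda(t)^2\,dt\lesssim1\,,\quad\text{where }\lambda(t):=1+\norm{\psi^{\rm L}_t}_{H^k[\mr]}\,,
\end{equation}
and $\psi^{\rm L}_{ss}$ is bounded in $L^2H^k[1/\mr]$. Let
\[
\mc Z=\big\{h\in CH^{k+1}\cap L^2H^{k+2}[1/\mb]\,:\,h_t\in L^2H^k[\mb]\big\}\,.
\]
By Lemma \ref{lem:prod} this is a Banach algebra, with a uniform constant. By \eqref{eq:weights}, fixed smooth functions have bounded norm in $\mc Z$, and $h\mapsto\ol h$ is bounded on $\mc Z$. Expanding the square root in a power series and solving \eqref{eq:c} in $\mc Z$, we see that $\xi\mapsto\be\in\mc Z$ is uniformly smooth.

Since $\bb\in CH^k$ and $\be_t\in L^2H^{k-1}$, the map $(\xi,\zeta)\mapsto\ol\eta\in C[0,T']$ is uniformly smooth. So are the maps $\xi\mapsto\be_{ss}$ and $\xi\mapsto\bb$ into $L^2H^k[1/\mb]$. The uniform smoothness of $\mf F$ now follows from \eqref{eq:E}, \eqref{eq:Lbounds}, \eqref{eq:layerbd}, and Lemma \ref{lem:res}.

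\emph{Step 2: the principal part.} Let $\bm P={\rm diag}(P,1,1)$ and
\[
\mc G=\bm P\mc L^{\rm T}\mc R\mc L\bm P+{\rm diag}\big(Q\mb(D)Q,0,0\big)\,,
\]
evaluated at $\be^0(t)$. This operator is symmetric, continuous in $t$, and bounded from $\mc V^i$ to $\mc V^i_*$ for $0\le i\le k$. If $\bnu'\in\mc N(\be^0)$ and $W=\mc L(\bnu',\psi',\bm z')$, then
\[
\bnu'=\bw_s=\bph\times\be^0\,,\qquad\psi'=\bph\cdot\be^0+\p^{-1}(\bb^0\cdot\bnu')\,,\qquad\bm z'=\ol\bw\,.
\]
Thus $\norm{(\bnu',\psi',\bm z')}_{\mc V^0}\lesssim\norm W_{\mc U^0}$. By Lemma \ref{lem:res}(i), $\mc G$ is uniformly coercive on $\mc V^0$.

The formula for $\mc G$, with $\Pi(\be)$ in place of $P$, defines a uniformly smooth function $\mc G(\be)$. Let $S_h$ be the shift by $h$ in $s$. Shifting the parameter of a curve does not change its tube, so $S_h\mc G(\be^0)S_{-h}=\mc G(S_h\be^0)$. Differentiating at $h=0$ gives
\[
[\p_s,\mc G]=D\mc G(\be^0)[\be^0_s]\,,
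\]
which is uniformly bounded from $\mc V^i$ to $\mc V^i_*$. Consequently $[\p_s^i,\mc G]$ is uniformly bounded from $\mc V^{i-1}$ to $\mc V^0_*$ for $1\le i\le k$. Here $\p_s$ acts as zero on the component $\bm z$.

Now consider
\begin{equation}\label{eq:lin}
\mc G\xi_t-(\bnu_{ss},\gamma\vartheta_{ss},0)=F\,,\qquad\xi(0)=\xi_0\,.
\end{equation}
Its Fourier--Galerkin approximations are linear ODEs, and for $0\le i\le k$ they satisfy
\[
\jb{\mc G\p_s^i\xi_t,\p_s^i\xi_t}+\frac12\frac d{dt}\Big(\norm{\p_s^{i+1}\bnu}^2_{L^2}+\gamma\norm{\p_s^{i+1}\vartheta}^2_{L^2}\Big)=\jb{\p_s^iF-[\p_s^i,\mc G]\xi_t,\p_s^i\xi_t}\,.
\]
Induction on $i$ bounds $\xi_t$ in $L^2\mc V^k$ and $(\bnu_s,\vartheta_s)$ in $L^\infty H^k$. The quantities $\ol\bnu$ and $\bm z$ are bounded by integrating their time derivatives.

After passing to the limit, the equation itself bounds $(\bnu_{ss},\vartheta_{ss},0)$ in $\mc Y$. Together with the bound on $\xi_t$, this gives continuity in time. Uniqueness follows from the identity with $i=0$. Thus \eqref{eq:lin} has a unique solution, and
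\begin{equation}\label{eq:maxreg}
\norm\xi_{\mc X(t)}\lesssim\norm F_{\mc Y(t)}+|\xi_0|_k\,,\qquad0<t\le T\,.
\end{equation}

\emph{Step 3: lower order terms.} Since $P^2+Q^2=I$, the derivative $D_\xi\mf F(0,0)\xi$ is the left side of \eqref{eq:lin} plus a remainder $\mc K\xi$. The remainder consists of the following terms.
\begin{itemize}
\item The derivatives of $\Pi$, $\mc L$, $\mc L^{\rm T}$, $\mc R$, and $\bm j$ in the direction $P\bnu$. The velocity on which they act is $(\be^0_t,\psi^0_t+\psi^{\rm L}_t,\ol{\X^0}_t)$, and the other fields involved are smooth. These terms are bounded in $\mc V^k_*$ by $C\lambda(t)\norm\bnu_{H^{k+1}}$.
\item The terms containing $P_t\bnu$. They are bounded by $C\norm\bnu_{H^k[\mb]}\lesssim\norm\bnu_{H^{k+1}}$.
\item The commutator $[\p_s^2,P]\bnu$ and the variation of $\bb$ in the second term of \eqref{eq:E}. Up to smoothing terms of finite rank, these are first order operators with smooth coefficients. They are bounded by $C\norm\bnu_{H^{k+1}[1/\mb]}$.
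\item The variation of $\ol\eta(t)$, multiplied by a smooth field. It is bounded by $C\norm\xi_{\mc X(t)}$.
\end{itemize}
Splitting frequencies at $\jb j=j_0$ and using \eqref{eq:weights}, we have
\[
\norm\bnu_{H^{k+1}[1/\mb]}\le j_0^{-1}\norm\bnu_{H^{k+2}[1/\mb]}+Cj_0\norm\bnu_{H^{k+1}}\,.
\]
Therefore
\[
\norm{\mc K\xi}^2_{\mc Y(t)}\le Cj_0^{-2}\norm\xi^2_{\mc X(t)}+Cj_0^2\int_0^t\lambda(t')^2\norm\xi^2_{\mc X(t')}\,dt'\,.
\]
Fix $j_0$ large. By \eqref{eq:layerbd} and Gr\"onwall's inequality, \eqref{eq:maxreg} continues to hold when $\kappa\mc K\xi$ is added to the left side of \eqref{eq:lin}, uniformly in $\kappa\in[0,1]$. The method of continuity gives solvability at $\kappa=1$. Finally, $D_\zeta\mf F(0,0)=(\gamma P\bb^0,0,0)$ is bounded, so the full derivative has a uniformly bounded inverse.
\end{proof}

\subsection{Consistency of trajectories}
Let $(\X,\eta,\tau)$ be a trajectory whose tangent lies in the chart. By \eqref{eq:rod}, $\eta=\ol\eta+\psi^0_s$. We assign to the trajectory the coordinates
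\[
\xi^\sharp=\big(P(\be-\be^0),\,0,\,\ol\X-\ol{\X^0}\big)\,,\qquad\zeta=0\,.
\]
Through \eqref{eq:coords}, they describe the rod with centerline $\X$ and twist $\eta+\eta^{\rm L}$.

\begin{lemma}[Residual of a trajectory]\label{lem:traj}
There is $N=N(k)$ such that, if a trajectory has $N$-size at most $S$ and $\norm{\xi^\sharp}_{\mc X(T')}\le c_0$, then for $\eps$ small depending on $S$,
\[
\norm{\mf F(\xi^\sharp,0)}_{\mc Y(T')}\le C(S)\big(\eps\ell+\norm{\bm r}_{L^2H^{k+2}}\big)\,.
\]
\end{lemma}

\begin{proof}
Set
\[
\bF^\sharp=\bF+\gamma(\eta^{\rm L}\bb)_s\,,\qquad m^\sharp=m+\gamma(\eta+\eta^{\rm L})_s=\ol m+\gamma\eta^{\rm L}_s\,.
\]
After integrating by parts, the left side of \eqref{eq:weak} minus the right side is $\jb{\mc RU,W}-\int(\bF^\sharp\cdot\bw+m^\sharp\varphi)\,ds$. The tension contributes nothing because $\bw_s\cdot\be=0$.

Since $\psi^{\rm L}_t=\gamma\eta^{\rm L}_s/(\ell\eps^2)$, we have $U=\frac{4\pi}\ell U^\SB[\bF^\sharp,m^\sharp]+U'$. Here $U'$ is the unshearable pair with
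\[
\text{velocity }\ \bm r-\frac{4\pi}\ell\bv^\SB\big[\gamma(\eta^{\rm L}\bb)_s,\gamma\eta^{\rm L}_s\big]\qquad\text{and spin }\ \psi^0_t-\p^{-1}(\bb\cdot\be_t)\,.
\]
By \eqref{eq:vSB}, $\frac{4\pi}\ell\bv^\SB$ is bounded uniformly in $\eps$, with the loss of a fixed number of derivatives. Thus \eqref{eq:weights} and \eqref{eq:layerbd} give $\norm{U'}_{L^2\mc U^k}\lesssim\norm{\bm r}_{L^2H^{k+2}}+\eps\ell^{1/2}$.

For $c_0$ small, the constant $c_\Gamma$ of $\X(t)$ is at least half that of $\X^0(t)$. We may therefore apply Lemma \ref{lem:cons} to $\X(t)$, and the residual becomes $\jb{\mc RU'+\bm q,W}$. Since $Q\bnu=0$, this means that
\[
\mf F(\xi^\sharp,0)={\rm diag}\big(P\,\Pi(\be),1,1\big)\,\mc L^{\rm T}(\mc RU'+\bm q)\,.
\]
The claim follows from \eqref{eq:Lbounds} and Lemma \ref{lem:res}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: well-posedness and convergence}
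By \eqref{eq:vSB}, for fixed smooth $\X$ and $\bF$ we have
\[
\frac{4\pi}\ell\bv^\SB[\bF,\ol m]=({\bf I}+\be\otimes\be)\bF+\frac{\ol m}2\bb+O(1/\ell)
\]
in every $H^i$. So the limit solution is a trajectory with $\xi^\sharp=0$ and defect $O(1/\ell)$. Lemma \ref{lem:traj} gives $\norm{\mf F(0,0)}_{\mc Y}\lesssim1/\ell$.

The initial data have coordinates with $|\xi_0|_k+|\zeta|\lesssim\delta$. For small $\eps_0$ and $\delta_0$, Proposition \ref{prop:stab} yields a zero $\xi$ of $\mf F$, and \eqref{eq:stab} gives $\norm\xi_{\mc X(T)}\lesssim1/\ell+\delta$. This defines a solution, whose tube is embedded by Lemma \ref{lem:res}.

Estimate \eqref{eq:conv} follows from \eqref{eq:coords}, Step 1 above, and $H^k[\mb]\subset H^{k-1}$. The Lipschitz dependence follows in the same way from \eqref{eq:stab}. Since $\psi_t$ is bounded in $L^2H^k[\mr]$, we have $\norm{\psi_t}_{L^2H^k}\lesssim(\ell\eps^2)^{-1/2}$. With \eqref{eq:vars}, this gives \eqref{eq:spinrate}.

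For uniqueness we take $k=1$, decreasing $\eps_0$ and $\delta_0$ if necessary. Another solution with the same data has coordinates $\xi'$ for as long as it stays in the chart. The norm $\norm{\xi'}_{\mc X(T')}$ is continuous in $T'$ and tends to $|\xi_0|_1\le c_0/2$ as $T'\to0$. While this norm is at most $c_0$, \eqref{eq:stab} gives $\xi'=\xi$, so the norm is in fact at most $c_0/2$. Hence $\xi'=\xi$ on $[0,T]$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:nonlocal}: nonlocal dynamics}
For (b), take $k=1$, and let $\xi^\eps$ be the coordinates of the exact solution. We have $\xi^\sharp(0)=\xi^\eps(0)=0$. As long as $\norm{\xi^\sharp}_{\mc X(T')}\le c_0$, Lemma \ref{lem:traj} and \eqref{eq:stab} give
\[
\norm{\xi^\sharp-\xi^\eps}_{\mc X(T')}\le C\big(\eps\ell+\norm{\bm r}_{L^2H^3}\big)\,.
\]
If $c$ is small, the right side is less than $c_0/4$. Since $\norm{\xi^\eps}_{\mc X}\le c_0/2$, the bound extends to $T'=T$ by continuity.

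For (a), apply Theorem \ref{thm:main} with $k$ large, and drop the superscript $\eps$. Then
\[
(\bm F,\bm M):=\mc R\mc L(\be_t,\psi_t,\ol\X_t)+\ol m\,\bm j
\]
is bounded in $L^2\mc U^k_*$. For every unshearable $W$,
\[
\jb{\mc RU,W}=\int\Big(\big(\bm F-(\bm M\times\be)_s\big)\cdot\bw+m_{\rm h}\varphi\Big)ds\,,\qquad m_{\rm h}:=\ol m+\bm M\cdot\be\,.
\]
By \eqref{eq:weights}, $\norm{m_{\rm h}-\ol m}_{L^2H^{k-1}}\lesssim\eps\ell^{1/2}$. Taking $\bw=0$ in \eqref{eq:weak} gives $m_{\rm h}=\gamma\eta_s+m$. Therefore $\eta^\flat:=\ol\eta+\psi^0_s$ satisfies $\norm{\eta-\eta^\flat}_{L^2H^k}\lesssim\eps\ell^{1/2}$.

Taking $\varphi=0$ in \eqref{eq:weak}, we find that
\[
\bm h:=\bm F-(\bm M\times\be)_s+\X_{ssss}-\gamma(\eta\bb)_s
\]
has mean zero and that $\Pi(\be)\p^{-1}\bm h=0$. By \eqref{eq:Pi}, $\p^{-1}\bm h=\tau\be+\bm c$ with $\tau$ bounded in $L^2H^{k-1}$. Define $\bF$ by the first formula in \eqref{eq:rod}, using this $\tau$. Then $\jb{\mc RU,W}=\int(\bF\cdot\bw+m_{\rm h}\varphi)\,ds$ for all unshearable $W$.

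Now apply Lemmas \ref{lem:cons} and \ref{lem:res}(i) to the curve $\X(t)$, with $W=U-\frac{4\pi}\ell U^\SB[\bF,m_{\rm h}]$. We obtain
\[
\Big\|\X_t-\frac{4\pi}\ell\bv^\SB[\bF,m_{\rm h}]\Big\|_{L^2L^2}\lesssim\eps\ell\,.
\]
Replacing $(\eta,m_{\rm h})$ by $(\eta^\flat,\ol m)$ changes the left side by $O(\eps\ell^{1/2})$. Hence $(\X,\eta^\flat,\tau)$ is a trajectory with bounded $N$-size and $\norm{\bm r}_{L^2L^2}\lesssim\eps\ell$. Its defect is also bounded in $L^2H^{k-k_1}$ for a fixed $k_1$. For $k$ large, interpolation gives the bound in $L^2H^3$. \hfill\qedsymbol

\begin{proof}[Proof of Corollary \ref{cor:ring}]
On a circle of unit length, $\bb$ is constant and $|\bb|=2\pi$. With $\eta$ constant and $\tau=-4\pi^2$ we have $\bF=0$. The last integral in \eqref{eq:vSB} equals
\[
\frac{m\bb}2\int_{-1/2}^{1/2}\Big(\frac\pi{|\sin\pi\sigma|}-\frac1{|\sigma|}\Big)d\sigma=m\bb\log\frac4\pi\,.
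\]
So the translating circle in the statement is a trajectory with zero defect, and Theorem \ref{thm:nonlocal}(b) applies. In rescaled time its speed is $\pi m\big(1+(\log\frac4\pi-\frac12)/\ell\big)$, whereas the limit solution has speed $\pi m$.
\end{proof}

\section{Bounds for the resistance operator}\label{sec:res}

\subsection{Proof of Lemma \ref{lem:diss}: the dissipation identity}\label{subsec:diss}
For vector fields $\bu,\bu'$, let
\[
\mf n(\bu,\bu')={\rm tr}(\nabla\bu\,\nabla\bu')-\dv\bu\,\dv\bu'\,.
\]
Pointwise,
\begin{equation}\label{eq:null}
\begin{aligned}
2\mc E(\bu):\mc E(\bu')&=\nabla\bu:\nabla\bu'+\mf n(\bu,\bu')+\dv\bu\,\dv\bu'\,,\\
\nabla\bu:\nabla\bu'&=\curl\bu\cdot\curl\bu'+\mf n(\bu,\bu')+\dv\bu\,\dv\bu'\,.
\end{aligned}
\end{equation}
It therefore suffices to show that, for any $\bu,\bu'\in D^{1,2}$ with traces $\bg_U$ and $\bg_W$,
\begin{equation}\label{eq:N}
\int_{\Omega_\eps}\mf n(\bu,\bu')\,d\bm x=2\pi\eps^2\int\bom\cdot\bph\,ds\,.
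\end{equation}
The integral of $\mf n$ over $\R^3$ vanishes for fields in $\dot H^1(\R^3)$. Extending $\bu$ and $\bu'$ into the tube by $\bg_U$ and $\bg_W$, we see that the left side of \eqref{eq:N} equals $-\int_{\Sigma_\eps}\mf n(\bg_U,\bg_W)\,d\bm x$.

Let $[\bom]$ denote the matrix of $\bom\times\cdot\,$. By \eqref{eq:jac} and unshearability,
\[
\nabla\bg_U=[\bom]+\bm c_U\otimes\be/J\,,\qquad\bm c_U=(\bv_s\cdot\be)\be+\bom_s\times\brho\,.
\]
The product of the two rank-one parts cancels in $\mf n$, leaving
\[
\mf n(\bg_U,\bg_W)=-2\,\bom\cdot\bph+\be\cdot\big(\bom\times\bm c_W+\bph\times\bm c_U\big)/J\,.
\]
The tangential terms $(\bv_s\cdot\be)\be$ and $(\bw_s\cdot\be)\be$ drop out of the triple products. Hence $J$ times the last term is odd in $\brho$, and it integrates to zero over each section. Since $\int J\,d\brho=\pi\eps^2$, we obtain \eqref{eq:N}. \hfill\qedsymbol

\subsection{Trace and extension estimates}\label{subsec:trace}
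We turn to Lemma \ref{lem:res}. In this subsection and the next, $\Omega_\eps$ is the fluid domain of $\X^0$. Choose a smooth periodic orthonormal frame $\bm d_1,\bm d_2$ of the normal planes, and write $\brho^0=y_1\bm d_1+y_2\bm d_2$ and $r=|y|$. Fix $r_1>0$ so small that $(s,y)$ are coordinates for $r<4r_1$, with $|\brho^0\cdot\be^0_s|\le\frac14$ there. Let $\eps\le r_1$. In these coordinates, $|\nabla\bu|$ is comparable to $|\nabla_{s,y}\bu|$.

Given $\mf g=(\bg_0,\bg_1,\bg_2)$ on $\T$, consider the boundary value $\bg_0+y_1\bg_1+y_2\bg_2$, and let
\[
\norm{\mf g}^2_i=\norm{\bg_0}^2_{H^i[\mv]}+\norm{\bg_1}^2_{H^i[\mr]}+\norm{\bg_2}^2_{H^i[\mr]}\,.
\]
Set $r_j=\eps+r_1/\jb j$ and $\delta_j=\eps/(1+\eps\jb j)$. We extend the boundary value by
\[
\Ext\mf g=\sum_je^{2\pi ijs}\Big(\alpha_j(r)\,\wh\bg_0(j)+\beta_j(r)\big(y_1\wh\bg_1(j)+y_2\wh\bg_2(j)\big)\Big)\,,
\]
where
\[
\alpha_j=\frac{(\log(r_j/r))_+}{\log(r_j/\eps)}\,,\qquad\beta_j=\Big(1-\frac{r-\eps}{\delta_j}\Big)_+\,.
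\]
This extension is supported in $r\le2r_1$ and commutes with $\p_s$. Note that $\log(r_j/\eps)\approx\ell/\mv(j)$. Treating the cases $\eps\jb j\le1$ and $\eps\jb j>1$ separately, we find
\[
\int_\eps^\infty\big(|\alpha_j'|^2+\jb j^2\alpha_j^2\big)r\,dr\lesssim\frac{\mv(j)}\ell\,,\qquad\int_\eps^\infty\big(r^2|\beta_j'|^2+(1+\jb j^2r^2)\beta_j^2\big)r\,dr\lesssim\frac{\mr(j)}\ell\,.
\]
Thus $\norm{\nabla\Ext\mf g}_{L^2}\lesssim\ell^{-1/2}\norm{\mf g}_0$.

Conversely, we claim that every $\bu\in D^{1,2}$ with this boundary value satisfies
\begin{equation}\label{eq:trace}
\norm{\mf g}_0\lesssim\ell^{1/2}\norm{\nabla\bu}_{L^2(\Omega_\eps)}\,.
\end{equation}
First, $\norm\bu_{L^2(\eps<r<4r_1)}\lesssim\norm{\nabla\bu}_{L^2}$. On $r>r_1$ this follows from the Sobolev inequality in a fixed exterior domain, and the rest follows by integrating radially inward. Next, for any function $a(r)$ and any $I=(\eps,\eps+d)$, the Cauchy--Schwarz inequality and averaging over $I$ give
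\[
|a(\eps)|^2\le2\log\Big(1+\frac d\eps\Big)\int_I|a'|^2r\,dr+\frac4{d(2\eps+d)}\int_I|a|^2r\,dr\,.
\]
We apply this to the Fourier coefficients of $\bu$ in $(s,\theta)$. For the mode $(j,0)$ we take $d=r_1/\jb j$ and use $\log(1+1/x)\ge1/(1+x)$. This gives
\[
\frac{\mv(j)}\ell|\wh\bg_0(j)|^2\lesssim\int_I\big(|a'|^2+\jb j^2|a|^2\big)r\,dr\,.
\]
For the modes $(j,\pm1)$ we take $d=\delta_j$ and use $\delta_j^{-2}\lesssim r^{-2}+\jb j^2$ on $I$. This gives
\[
\frac{\mr(j)}\ell|\wh\bg_1(j)\mp i\wh\bg_2(j)|^2\lesssim\int_I\big(|a'|^2+(r^{-2}+\jb j^2)|a|^2\big)r\,dr\,.
\]
Summing over the modes proves \eqref{eq:trace}.

\subsection{Tangential regularity}\label{subsec:tang}
We use one result from \cite[Section 2 and Appendix A.2.5]{MOS}. For small $\eps$, every $h\in L^2(\Omega_\eps)$ is the divergence of some $\bu'\in D^{1,2}_0$ with $\norm{\nabla\bu'}_{L^2}\le C\norm h_{L^2}$. The constant depends on $c_\Gamma$ and the maximal curvature, but not on $\eps$.

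Let $Z=\chi_0(r)\p_s$, where $\chi_0$ is a smooth cutoff equal to 1 for $r\le3r_1$ and supported in $r<4r_1$. This vector field is independent of $\eps$ and tangent to $\p\Omega_\eps$. Let $\mc H^i$ be the space with norm $\sum_{l\le i}\norm{Z^lh}_{L^2(\Omega_\eps)}$. Consider the problem
\begin{equation}\label{eq:stokes}
\bu-\bm G\in D^{1,2}_0\,,\qquad\dv\bu=h\,,\qquad\int_{\Omega_\eps}(\nabla\bu-p{\bf I}+\bm F):\nabla\bu'\,d\bm x=0\quad\text{for all }\bu'\in D^{1,2}_0\,.
\end{equation}
We claim that it has a unique solution with $p\in L^2$, and that
\begin{equation}\label{eq:tang}
\norm{\nabla\bu}_{\mc H^i}+\norm p_{\mc H^i}\lesssim\norm{\nabla\bm G}_{\mc H^i}+\norm h_{\mc H^i}+\norm{\bm F}_{\mc H^i}\,.
\end{equation}
Subtracting $\bm G$, we may assume $\bm G=0$. The case $i=0$ follows from the Lax--Milgram lemma and the quoted result.

For $i\ge1$, test with $Z\bu'$ and use $\nabla Z\bu'=Z\nabla\bu'+\nabla\bu'\,\nabla Z$. With $\bm T=\nabla\bu-p{\bf I}+\bm F$, we find that $(Z\bu,Zp)$ solves \eqref{eq:stokes} with data
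\[
Zh+{\rm tr}(\nabla\bu\,\nabla Z)\qquad\text{and}\qquad Z\bm F-\nabla\bu\,\nabla Z+(\dv Z)\bm T-\bm T\,\nabla Z^{\rm T}\,.
\]
This computation is justified by difference quotients along the flow of $Z$, which preserves $\Omega_\eps$. Induction on $i$ proves \eqref{eq:tang}.

Because $\Ext$ commutes with $\p_s$, we also have
\begin{equation}\label{eq:ext}
\norm{\nabla\Ext\mf g}_{\mc H^i}\lesssim\ell^{-1/2}\norm{\mf g}_i\,,\qquad\Big|\int_{\Omega_\eps}\bm T:\nabla\Ext(\p_s^l\mf g)\,d\bm x\Big|\lesssim\ell^{-1/2}\norm{\bm T}_{\mc H^i}\norm{\mf g}_0
\end{equation}
for $l\le i$ and any $\bm T\in\mc H^i$. For the second bound, write the integral in the coordinates $(s,y)$ and integrate by parts in $s$. It says that the functional $\mf g\mapsto\int\bm T:\nabla\Ext\mf g$ lies in $H^i[1/\mv]\times H^i[1/\mr]^2$, with norm at most $C\ell^{-1/2}\norm{\bm T}_{\mc H^i}$.

\subsection{Proof of Lemma \ref{lem:res}, parts (i) and (ii)}\label{subsec:shape}
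For $\be$ near $\be^0$ in $H^{k+1}$, let $\bm O(s)$ be the rotation about $\be^0\times\be$ which takes $\be^0$ to $\be/|\be|$. By Rodrigues' formula, it is a smooth function of $\be$. Let $\chi$ be a smooth cutoff equal to 1 for $r\le2r_1$ and supported in $r<3r_1$, and define
\[
\Psi(\bm x)=\bm x+\chi(r)\Big(\p^{-1}(\be-\be^0)+(\bm O-{\bf I})\brho^0\Big)\,.
\]
Let $\mc A^k$ be the space of functions $a$ supported in $r\le3r_1$ for which
\[
\sum_{l\le k}\big\|\sup_y|\p_s^la|\big\|_{L^2(\T)}<\infty\,.
\]
The Sobolev inequality in $s$ shows that $\p_s^la$ is bounded for $l<k$, and that elements of $\mc H^1$ lie in $L^\infty_sL^2_y$ on $r\le3r_1$. By the Leibniz rule, $\mc A^k$ is a Banach algebra which multiplies $\mc H^i$ for $0\le i\le k$, uniformly in $\eps$.

The map $\be\mapsto\nabla\Psi-{\bf I}\in\mc A^k$ is uniformly smooth and vanishes at $\be^0$. On a small ball, $\Psi$ is therefore a $C^1$ diffeomorphism of $\R^3$. Suppose $\be$ is the tangent of a closed unit-speed curve $\X$, translated so that $\ol\X=\ol{\X^0}$. Then $\Psi(\X^0+\brho^0)=\X+\bm O\brho^0$ for $r\le2r_1$. In particular, the tube about $\X$ is embedded.

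Let $\bm C=(\det\nabla\Psi)(\nabla\Psi)^{-\rm T}$ and $\bm A=(\nabla\Psi)^{-1}\bm C$. Problem \eqref{eq:stokes} for the curve $\X$ pulls back under $\Psi$ to the fixed domain $\Omega_\eps$, where it reads
\begin{equation}\label{eq:pull}
\bu-\bm G\in D^{1,2}_0\,,\quad\bm C:\nabla\bu=h\det\nabla\Psi\,,\quad\int_{\Omega_\eps}\bm T:\nabla\bu'\,d\bm x=0\,,\quad\bm T:=\nabla\bu\,\bm A-p\,\bm C+\bm F\bm C\,.
\end{equation}
The coefficients $\bm A-{\bf I}$ and $\bm C-{\bf I}$ are small in $\mc A^k$. We move the terms containing them into the data and apply \eqref{eq:tang}. A Neumann series then shows that $(\nabla\bm G,h,\bm F)\mapsto\bm T$ is a uniformly smooth function of $\be$, with values in the bounded operators on $\mc H^i$, for $0\le i\le k$.

The boundary value $\bg_U$ pulls back to the one defined by
\[
\mf g_U=(\bv,\ \bom\times\bm O\bm d_1,\ \bom\times\bm O\bm d_2)\,.
\]
Let $\bm T_U$ be given by \eqref{eq:pull} with $\bm G=\Ext\mf g_U$, $h=0$, and $\bm F=0$. Since $\bu_W$ is divergence free and $\bu_W\circ\Psi-\Ext\mf g_W\in D^{1,2}_0$, we have
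\[
\jb{\mc R(\be)U,W}=\frac\ell{4\pi}\Big(\int_{\Omega_\eps}\bm T_U:\nabla\Ext\mf g_W\,d\bm x+2\pi\eps^2\int\bom\cdot\bph\,ds\Big)\,.
\]
This formula makes sense on the whole ball. The two factors $\ell^{-1/2}$ from \eqref{eq:ext} cancel the prefactor $\ell$, and the last term is bounded because $\ell\eps^2\le\mr$. With Lemma \ref{lem:prod}, this proves (ii) and the upper bound in (i).

At $\be=\be^0$, $\bom$ is a linear combination of $\bom\times\bm d_1$ and $\bom\times\bm d_2$ with smooth matrix coefficients. The lower bound in (i) therefore follows from \eqref{eq:trace}. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:res}, part (iii)}\label{subsec:spin}
We first work in the fluid domain of $\X$. Let $\chi_1$ be a smooth cutoff equal to 1 for $r\le r_1$ and supported in $r<2r_1$, and set
\[
\bu^0=\chi_1(r)\,\frac{\be\times\brho}{r^2}\,.
\]
Locally, $\be\times\brho/r^2$ is the gradient of the polar angle measured from a parallel normal frame, so it is curl free. Using also $\curl\be=\bb/J$, we obtain
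\begin{equation}\label{eq:u0}
\curl\bu^0=\frac{\chi_1'(r)}r\,\be\,,\qquad\dv\bu^0=\chi_1(r)\,\frac{\bb\cdot\brho}{Jr^2}\,.
\end{equation}
Thus $\nabla\bu^0$ has size $r^{-2}$, but the curl and the divergence have size at most $r^{-1}$. Define the matrix field $\bm F$ by
\[
\bm F:\nabla\bu'=\curl\bu^0\cdot\curl\bu'+\dv\bu^0\,\dv\bu'\,.
\]
Let $(\bu^1,p)$ solve \eqref{eq:stokes} with this $\bm F$, with $h=-\dv\bu^0$, and with $\bm G=0$. By \eqref{eq:null},
\[
\big(\nabla(\bu^0+\bu^1)-p{\bf I}\big):\nabla\bu'=\bm T:\nabla\bu'+\mf n(\bu^0,\bu')\,,\qquad\bm T=\nabla\bu^1-p{\bf I}+\bm F\,.
\]
The field $\eps^2\bu^0$ has the boundary value of the unshearable pair $(0,\be)$. Taking $\bu'\in D^{1,2}_0$ and using \eqref{eq:N}, we see that $\eps^2(\bu^0+\bu^1)$ is the Stokes flow $\bu_{(0,\be)}$. Taking $\bu'=\bu_W$ and using \eqref{eq:N} again, we obtain from \eqref{eq:R} that
\[
\jb{\mc R(0,\be),W}=\ell\eps^2\Big(\int\varphi\,ds+\frac1{4\pi}\int\bm T:\nabla\bu_W\,d\bm x\Big)\,.
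\]

Now pull back by $\Psi$, which preserves $r$ on the support of $\chi_1$. By \eqref{eq:u0}, the data $h$ and $\bm F$ become $r^{-1}$ times uniformly smooth $\mc A^k$-valued functions of $\be$. The function $\chi(r)/r$ has norm at most $C\ell^{1/2}$ in $\mc H^k$. Hence the field $\bm T$ in \eqref{eq:pull} is $\ell^{1/2}$ times a uniformly smooth $\mc H^k$-valued function of $\be$. By \eqref{eq:ext} and Lemma \ref{lem:prod},
\[
\jb{\bm j(\be),W}:=\frac1{4\pi}\int_{\Omega_\eps}\bm T:\nabla\Ext\mf g_W\,d\bm x
\]
defines a uniformly smooth map into $\mc U^k_*$, and \eqref{eq:spin} holds. \hfill\qedsymbol

\section{Slender body approximation with rotation}\label{sec:SBT}
Here we prove Lemma \ref{lem:cons}. In this section, a function of $(s,\theta)$ is called $O(A)$ if it is bounded by $CA$ together with its derivatives in $s$ and $\theta$, up to a fixed order depending on $k$. Everything is linear in $(\bF,m)$ and uses only finitely many derivatives of $\X$, $\bF$, and $m$. This gives the dependence of the constants stated in the lemma.

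\subsection{Expansion of line integrals}
For $\bm x=\X(s)+\eps\bn(s,\theta)$ on $\p\Sigma_\eps$, let $\bR=\bm x-\X(s+\sigma)$ and $\varrho=(\sigma^2+\eps^2)^{1/2}$. All integrals in $\sigma$ are over $[-\frac12,\frac12]$.

\begin{lemma}[Line integrals]\label{lem:line}
Let $K$ be smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-n$, where $n\ge1$. Let $g$ be smooth on $\T$, and let $G=K(\bR)\,g(s+\sigma)$. There are functions $G_{-n},\dots,G_{-1}$, with $G_i$ homogeneous of degree $i$ in $(\sigma,\eps)$, such that
\[
\int G\,d\sigma=\sum_{i<0}\int G_i\,d\sigma+\int\Big(G-\sum_{i<0}G_i\Big)\Big|_{\eps=0}d\sigma+O(\eps\ell)\,.
\]
Moreover $\int G_{-1}\,d\sigma=O(\ell)$ and $\int G_i\,d\sigma=O(\eps^{i+1})$ for $i\le-2$, and the integral at $\eps=0$ is $O(1)$.
\end{lemma}

\begin{proof}
We have $|\bR|\ge\max(\eps,c_\Gamma|\sigma|-\eps)\gtrsim\varrho$. So $\bR/\varrho$ is a smooth, nonvanishing function of $(s,\theta)$ and of polar coordinates for $(\sigma,\eps)$ in the closed upper half plane. Hence $\varrho^nG$ is smooth in these variables.

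Taylor expansion in $\varrho$ gives $G=\sum_{i<0}G_i+G_0$ with $|G_0|+\varrho|\p_\eps G_0|\le C$. The same bound holds for the derivatives in $s$ and $\theta$. Replacing $G_0$ by its value at $\eps=0$ therefore costs at most $C\int\int_0^\eps(|\sigma|+\eps')^{-1}d\eps'\,d\sigma\lesssim\eps\ell$. The remaining claims follow by integrating $\varrho^i$.
\end{proof}

Up to errors $O(\eps^2)$,
\[
\int\frac{d\sigma}\varrho=2\ell\,,\quad\int\frac{\sigma^2}{\varrho^3}d\sigma=2\ell-2\,,\quad\int\frac{\eps^2}{\varrho^3}d\sigma=2\,,\quad\int\frac{\eps^2\sigma^2}{\varrho^5}d\sigma=\frac23\,,\quad\int\frac{\eps^4}{\varrho^5}d\sigma=\frac43\,,
\]
and integrands which are odd in $\sigma$ contribute nothing. The leading term $G_{-n}$ is $K(\eps\bn-\sigma\be)\,g(s)$.

Let $\bm Q=\bn\otimes\bn-\frac12({\bf I}-\be\otimes\be)$, and let $\mc D(\bR)=|\bR|^{-3}{\bf I}-3|\bR|^{-5}\bR\otimes\bR$ be the doublet. Write $\bm I_f$ and $\bm I_m$ for the two integrals in \eqref{eq:vSB}. Lemma \ref{lem:line} gives
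\begin{align}
\int\mc S(\bR)\bF(s+\sigma)\,d\sigma&=\big[2\ell({\bf I}+\be\otimes\be)+{\bf I}-3\be\otimes\be+2\bm Q\big]\bF+\bm I_f+O(\eps\ell)\,,\label{eq:S}\\
\eps^2\int\mc D(\bR)\bm d(s+\sigma)\,d\sigma&=-4\bm Q\bm d+O(\eps)\label{eq:Dbl}
\end{align}
for any smooth $\bm d$.

For the rotlet $G=(m\be)(s+\sigma)\times\bR/|\bR|^3$ we need two terms. We have
\begin{gather*}
|\bR|^2=\varrho^2-\eps\sigma^2\,\bn\cdot\be_s+O(\varrho^4)\,,\\
\be(s+\sigma)\times\bR=\eps\,\be\times\bn+\eps\sigma\,\be_s\times\bn+\tfrac12\sigma^2\bb+O(\varrho^3)\,.
\end{gather*}
Therefore
\[
G_{-2}=\frac{m\eps\,\be\times\bn}{\varrho^3}\,,\qquad G_{-1}=\frac{m\sigma^2\bb}{2\varrho^3}+\frac{3m\eps^2\sigma^2}{2\varrho^5}(\bn\cdot\be_s)\,\be\times\bn+(\text{terms odd in }\sigma)\,,
\]
and the odd terms vanish at $\eps=0$. On the normal plane, $\bm Q$ is symmetric and trace free, so it anticommutes with $\be\times\cdot\,$. It follows that $(\bn\cdot\be_s)\,\be\times\bn=\frac12\bb-\bm Q\bb$. Hence
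\begin{equation}\label{eq:rot}
\int\frac{(m\be)(s+\sigma)\times\bR}{|\bR|^3}\,d\sigma=\frac{2m}\eps\,\be\times\bn+\Big(\ell-\frac12\Big)m\bb-m\bm Q\bb+\bm I_m+O(\eps\ell)\,.
\end{equation}
This agrees with the formal expansion in \cite[Section 2.1]{MD}, where the angle-dependent term is identified as the obstruction to a consistent theory. By \eqref{eq:Dbl}, that term can be removed with a doublet, as in the classical theory of the hollow vortex ring \cite{Hicks}.

\subsection{Proof of Lemma \ref{lem:cons}: the residual}
For $\bm x\in\Omega_\eps$ and $\bR=\bm x-\X(s')$, define
\[
\wt\bu=\frac1{8\pi}\int\Big(\mc S(\bR)\bF+\frac{m\be\times\bR}{|\bR|^3}+\eps^2\mc D(\bR)\Big(\frac\bF2-\frac{m\bb}4\Big)\Big)ds'\,,\qquad\wt p=\frac1{4\pi}\int\frac{\bF\cdot\bR}{|\bR|^3}\,ds'\,,
\]
with the densities evaluated at $s'$. This is a Stokes flow in $D^{1,2}$, with $\wt p\in L^2$.

Write $U=U^\SB$. When we add \eqref{eq:S}, \eqref{eq:Dbl}, and \eqref{eq:rot}, the terms containing $\bm Q$ cancel. Also $(\be\times\bv^\SB_s)\times\brho=O(\eps\ell)$ on $\p\Sigma_\eps$. Hence
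\begin{equation}\label{eq:bdry}
\wt\bu=\bg_U+\bm\kappa\quad\text{on }\p\Sigma_\eps\,,\qquad\bm\kappa=O(\eps\ell)\,.
\end{equation}

The extension $\bm\kappa(s,\theta)(2-r/\eps)_+$ has gradient of norm at most $C\eps\ell$ in $\mc H^k$. By \eqref{eq:tang} and \eqref{eq:ext}, the functional
\begin{equation}\label{eq:err1}
W\mapsto\int_{\Omega_\eps}\nabla(\bu_U-\wt\bu):\nabla\bu_W\,d\bm x
\end{equation}
has norm at most $C\eps\ell^{1/2}$ in $\mc U^k_*$.

It remains to compute
\[
\int_{\Omega_\eps}\nabla\wt\bu:\nabla\bu_W\,d\bm x=-\int_{\p\Sigma_\eps}(\p_{\bn}\wt\bu-\wt p\,\bn)\cdot\bg_W\,dS\,.
\]
We use the G\"unter derivative $\mc M\bu=(\nabla\bu)^{\rm T}\bn-(\dv\bu)\bn$, which involves only tangential derivatives of $\bu$. Since $\wt\bu$ is divergence free,
\[
\p_{\bn}\wt\bu=\curl\wt\bu\times\bn+\mc M\wt\bu\,.
\]
By \eqref{eq:bdry}, $\mc M\wt\bu=\mc M\bg_U+O(\ell)$. The divergence theorem and \eqref{eq:N} give
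\begin{equation}\label{eq:gunter}
-\int_{\p\Sigma_\eps}\mc M\bg_U\cdot\bg_W\,dS=\int_{\Omega_\eps}\mf n(\bu_U,\bu_W)\,d\bm x=2\pi\eps^2\int\bom\cdot\bph\,ds\,.
\end{equation}

The doublet is irrotational, and the rotlet term is the curl of $\frac1{8\pi}\int m\be/|\bR|\,ds'$. Integrating by parts in $s'$, we obtain
\[
\curl\wt\bu=\frac1{4\pi}\int\frac{\bF\times\bR}{|\bR|^3}\,ds'+\nabla\Lambda\,,\qquad\Lambda=\frac1{8\pi}\int\frac{m_s}{|\bR|}\,ds'\,.
\]
By Lemma \ref{lem:line}, on $\p\Sigma_\eps$ we have $\Lambda=\Lambda_0(s)+O(\eps\ell)$ with $\Lambda_0=O(\ell)$. The tangential gradient of $\Lambda$ is therefore $O(\ell)$, and so is $\nabla\Lambda\times\bn$. Applying the same lemma to the two integrals involving $\bF$ gives
\begin{equation}\label{eq:traction}
\curl\wt\bu\times\bn-\wt p\,\bn=\frac{(\bF\times\bn)\times\bn-(\bF\cdot\bn)\bn}{2\pi\eps}+O(\ell)=-\frac\bF{2\pi\eps}+O(\ell)\,.
\end{equation}
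Recall that $dS=\eps J\,d\theta\,ds$ and $\bg_W=\bw+\eps\,\bph\times\bn$. From \eqref{eq:gunter} and \eqref{eq:traction} we find
\[
\int_{\Omega_\eps}\nabla\wt\bu:\nabla\bu_W\,d\bm x=\int\bF\cdot\bw\,ds+2\pi\eps^2\int\bom\cdot\bph\,ds+\int(\bm q_1\cdot\bw+\bm q_2\cdot\bph)\,ds\,,
\]
where $\bm q_1=O(\eps\ell)$ and $\bm q_2=O(\eps^2\ell)$.

Lemma \ref{lem:diss} adds a second copy of $2\pi\eps^2\int\bom\cdot\bph\,ds$, and $4\pi\eps^2\bom=m\be+O(\eps^2\ell)$. Absorbing the last error into $\bm q_2$, we conclude that $D(U,W)-\int(\bF\cdot\bw+m\varphi)\,ds$ is the sum of \eqref{eq:err1} and $\jb{(\bm q_1,\bm q_2),W}$. By \eqref{eq:weights}, $\norm{(\bm q_1,\bm q_2)}_{\mc U^k_*}\lesssim\eps\ell$. \hfill\qedsymbol

\appendix
\section{Proof of Lemma \ref{lem:prod}: product estimates}\label{app:prod}
The function $x\log(1+1/x)$ is increasing. Hence for $\jb j\ge\jb l$, the ratio $\mu(j)/\mu(l)$ lies between $1$ and $\jb j/\jb l$ when $\mu=\mv$ or $\mr$. When $\mu=\mb$, it lies between $\jb l^2/\jb j^2$ and $\jb j/\jb l$.

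Each space in the first two claims thus has a norm of the form $\norm{w\wh h}_{\ell^2}$, where
\[
\frac{w(j)}{w(l)}\le\max\Big(\frac{\jb j}{\jb l},\frac{\jb l}{\jb j}\Big)^K\lesssim1+\frac{\jb{j-l}^K}{\jb l^K}+\frac{\jb{j-l}^K}{\jb j^K}\,.
\]
Here $K=k+1$ for the first claim and $K=k$ for the second. Let $a=w|\wh h|$ and $b=\jb\cdot^K|\wh g|$. Then
\[
w\,|\wh{gh}|\lesssim|\wh g|*a+b*\big(\jb\cdot^{-K}a\big)+\jb\cdot^{-K}(b*a)\,.
\]
Since $\jb\cdot^{-K}$ is square summable, Young's inequality bounds each term in $\ell^2$ by $C\norm b_{\ell^2}\norm a_{\ell^2}$.

For the last claim, the weight $w=\jb\cdot^{k+2}\mb^{-1/2}$ is increasing in $|j|$ and uniformly doubling. Therefore $w(j)\lesssim w(l)+w(j-l)$, and Young's inequality applies again. \hfill\qedsymbol

\section{Local solvability of the limit system}\label{app:limit}
We eliminate the tension in the standard way; compare \cite{Koiso,AO}. Let $M=\gamma\eta=\gamma\ol\eta-\p^{-1}m$. For a unit-speed curve, $\be\cdot\X_{ssss}=-3\X_{ss}\cdot\X_{sss}$, so \eqref{eq:limit} reads
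\begin{equation}\label{eq:semi}
\X_t=-\X_{ssss}+A\X_s+\tau\X_{ss}+(M\bb)_s+\tfrac12\ol m\,\bb\,,\qquad A:=2\tau_s+3\X_{ss}\cdot\X_{sss}\,.
\end{equation}
Now drop the constraint, keeping the notation $\bb=\X_s\times\X_{ss}$, and let $E=|\X_s|^2-1$. A direct computation from \eqref{eq:semi} gives
\begin{equation}\label{eq:Eeq}
E_t+E_{ssss}=2B+2A_sE+(A+\tau_s)E_s+\tau E_{ss}\,,
\end{equation}
where
\[
B=2\tau_{ss}-|\X_{ss}|^2\tau+3(\X_{ss}\cdot\X_{sss})_s+4\X_{ss}\cdot\X_{ssss}+3|\X_{sss}|^2-M\,\X_{ss}\cdot\bb_s\,.
\]
We define $\tau$ by the equation $B=0$. This is uniquely solvable because $\X_{ss}\not\equiv0$, and it gives $\tau\in H^{i+1}$ when $\X\in H^{i+3}$ and $i\ge2$.

The terms after $-\X_{ssss}$ in \eqref{eq:semi} then define a smooth map from $(\X,\ol\eta)\in H^{i+3}\times\R$ to $H^i$. The right side of $\ol\eta_t=-\int\bb_s\cdot\X_t\,ds$ is a smooth real function of the same variables. We thus have a semilinear fourth order parabolic system whose nonlinearity loses three derivatives. By the standard theory \cite[Chapter 3]{Henry}, it has a unique local solution, which is smooth for smooth data.

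With $B=0$, \eqref{eq:Eeq} is a linear homogeneous parabolic equation, and $E(0)=0$. Hence $E\equiv0$ and we have a solution of \eqref{eq:limit}--\eqref{eq:rod}. It remains embedded for a short time by continuity. Conversely, \eqref{eq:Eeq} forces $B=0$ for every smooth solution of \eqref{eq:limit}--\eqref{eq:rod}, which gives uniqueness.

\end{document}
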